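\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\U}{\mathcal U}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Homomorphisms and isomorphisms of isotropic

\smallskip
simple groups over commutative rings}

\bigskip\bigskip

{\bf Abstract.}
\end{center}

We prove the Borel--Tits theorem on abstract homomorphisms over commutative rings. Let $G$ be an adjoint simple group scheme over a ring $R$ in which its structure constants are invertible. Suppose that $G$ has isotropic rank at least $2$ locally on $\Spec R$, or that $G$ is isotropic and $R$ is semilocal with $1/2$ and with infinite residue fields. Let $H$ be any adjoint simple group scheme over any ring $S$. Then every homomorphism from the elementary subgroup of $G(R)$ to $H(S)$ with dense image modulo all maximal ideals comes from a ring homomorphism and an isomorphism of group schemes. Over rings without the residue field $\F_2$, all isomorphisms between such groups $G(R)$, or between their elementary subgroups, are standard.

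\bigskip

\section*{Introduction}

Let $G$ be a simple group scheme over a commutative ring $R$, and let $E(R)$ be the elementary subgroup of $G(R)$. The isomorphism problem asks whether these abstract groups determine $R$ and $G$. For Chevalley groups over fields the automorphisms were found by Steinberg~\cite{Stb} and Humphreys~\cite{Hum}. Borel and Tits~\cite{BT} gave the answer over infinite fields in its natural generality: for \emph{every isotropic} simple group, and for \emph{every homomorphism} with dense image in a simple group.

Over rings, most work concerns automorphisms of split groups; see Petechuk~\cite{Pet}, Abe~\cite{Abe} and Klyachko~\cite{Kl}. Bunina proved that they are standard for the types $A_l,D_l,E_l$ over local rings with $1/2$~\cite{Bun1}, and then for all types of rank at least $2$ over commutative rings, with invertibility conditions in some types~\cite{Bun2,Bun3}. Bunina and Makadiya~\cite{BM} treated twisted Chevalley groups over rings with $1/2$ (and $1/3$ for triality), including ramified twists, which are not reductive. I.~Rapinchuk~\cite{Rap} studied representations of Chevalley groups over rings in vector spaces over algebraically closed fields.

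The closest result to ours is due to Gvozdevsky~\cite{Gv}. He describes isomorphisms between groups of global isotropic rank at least $2$, assuming that $2$ is invertible in the target ring and that the source is root graded, with Weyl elements satisfying additional identities. He leaves the case of general isotropic groups open.

Here we settle that case and go beyond it in three directions. First, the group need be isotropic only locally. It may have no proper parabolic subgroup over $R$, as happens for the automorphism group of an indecomposable projective module. Second, over semilocal rings with $1/2$ and infinite residue fields we allow isotropic rank one. Third, we describe homomorphisms into an arbitrary adjoint simple group over an arbitrary ring. For the types $A_l,D_l,E_l$ in local rank at least $2$, the theorem on homomorphisms with dense image imposes no condition on either ring.

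In rank at least $2$ we show that the standard descriptions of a homomorphism $E(R)\to H(S)$, for finitely generated $R$, form an open subscheme of $\Spec S$ (away from the residue field $\F_2$). This can be tested on finite rings, because $E(R)$ turns out to be finitely generated with central congruence kernel. The passage from congruence properties to rigidity goes back to Bass, Milnor and Serre~\cite{BMS}, and the study of dense subgroups through finite quotients to Weisfeiler~\cite{Wei}. Smoothness of a scheme of isomorphisms is also used in~\cite{Gv}, after the ring isomorphism has been found; in our scheme the ring homomorphism is one of the unknowns. In rank one we recover the ring from the action of a split torus, as Borel and Tits do.

\section{Definitions and main theorems.}

Base rings are commutative with $1$. A \emph{simple group} over $R$ is a semisimple $R$-group scheme~\cite{SGA} whose geometric fibres all have the same irreducible root system $\Phi$. For the groups denoted by $G$ or $G'$ we always assume that \emph{the structure constants are invertible}: the base ring contains $1/2$ for $\Phi=B_l,C_l,F_4$ ($l\geqslant2$) and $1/6$ for $\Phi=G_2$. We consider two classes of groups.

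\begin{itemize}
\item[(I)] For every maximal ideal $\m$ of $R$, the group $G_{R_\m}$ contains a split torus of rank $2$.
\item[(II)] The ring $R$ is semilocal, contains $1/2$ and has infinite residue fields, and $G$ contains a split torus of rank $1$.
\end{itemize}

Condition (I) is preserved by every base change. We write $G(R,I)$ for the kernel of $G(R)\to G(R/I)$.

Suppose that $G$ has a parabolic subgroup $P$ which is proper in every fibre. Let $E_P(R)$ be generated by the points of the unipotent radicals of $P$ and of an opposite subgroup. We use the following results of Petrov and Stavrova (\cite[Theorem 1, Lemma 17]{PS}, \cite[Theorem 2.1]{St1}).
\begin{itemize}
\item Under (I) or (II), the group $E_P(R)$ is normal in $G(R)$ and does not depend on $P$.
\item Under (I), if $\gamma\in G(R[X])$, $\gamma(0)=1$ and $\gamma\in E_P(R_\m[X])$ for all maximal ideals $\m$, then $\gamma\in E_P(R[X])$.
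\end{itemize}

In case (II) the \emph{elementary subgroup} is $E(R)=E_P(R)$. In case (I) a subgroup $P$ exists only locally. Elementary subgroups in this generality were introduced by Voronetsky~\cite{Vor}. We use the definition
$$
E(R)=\{\gamma(1)\mid \gamma\in G(R[X]),\ \gamma(0)=1,\ \gamma\in E_P(R_\m[X])\text{ for all }\m\},
$$
where $P$ is chosen over $R_\m$. By the quoted results, $E(R)$ is a normal subgroup of $G(R)$, is functorial in the ring, and equals $E_P(R)$ when $P$ exists over $R$. Its other properties are proved in Section~2.

Let $H$ be a simple group over a ring $S$. There are two evident kinds of homomorphisms.

{\bf Ring homomorphisms.} For $f\colon R\to S$, let $G_f$ be the base change of $G$ along $f$. Then $f$ induces $f_*\colon G(R)\to G_f(S)$.

{\bf Algebraic isomorphisms.} An isomorphism of $S$-group schemes $\Theta\colon G_f\to H$ induces $G_f(S)\to H(S)$. For Chevalley groups this covers inner, diagonal and graph automorphisms.

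A homomorphism from a subgroup of $G(R)$ to $H(S)$ is \emph{standard} if it is a restriction of some $\Theta\circ f_*$.

\begin{theorem}\label{main}
Let $G$ and $G'$ be adjoint simple groups over non-zero rings $R$ and $R'$ that have no residue field $\F_2$. Suppose that each group satisfies {\rm(I)} or {\rm(II)}. Let $\Gamma\subseteq G(R)$ and $\Gamma'\subseteq G'(R')$ be subgroups containing the elementary subgroups. Then every isomorphism $\Gamma\to\Gamma'$ equals $\Theta\circ f_*$ for a unique ring isomorphism $f\colon R\to R'$ and a unique isomorphism $\Theta\colon G_f\to G'$.
\end{theorem}

We deduce this from a theorem on homomorphisms. Let $H$ be an adjoint simple group over an algebraically closed field $K$. Call a subgroup of $H(K)$ \emph{large} if it is Zariski dense, or if it is simple and equals the commutator subgroup of $H_0(\F_q)$ for an $\F_q$-form $H_0$ of $H$ with $q>2$. The \emph{residual images} of a homomorphism $E(R)\to H(S)$ are its images in the groups $H(\overline{S/\n})$, where $\n$ runs over the maximal ideals of $S$.

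\begin{theorem}\label{hom}
Let $G$ be an adjoint simple group over $R$ satisfying {\rm(I)} or {\rm(II)}, and let $\Gamma$ be a group with $E(R)\subseteq\Gamma\subseteq G(R)$. Let $H$ be any adjoint simple group over any ring $S$, and let $\rho\colon\Gamma\to H(S)$ be a homomorphism. Assume one of the following:
\begin{itemize}
\item[(a)] all residual images of $E(R)$ are Zariski dense;
\item[(b)] all residual images of $E(R)$ are large, and $R$ has no residue field $\F_2$.
\end{itemize}
Then $\rho=\Theta\circ f_*$ for a unique ring homomorphism $f\colon R\to S$ and a unique isomorphism $\Theta\colon G_f\to H$.
\end{theorem}

In case (I) the proof needs the next result. Its last assertion was known for Chevalley groups~\cite{RR} and for groups with a proper parabolic subgroup over $R$~\cite{St2}.

\begin{theorem}\label{fg}
Let $G$ satisfy {\rm(I)} over a finitely generated ring $R$. Then $E(R)$ is perfect and finitely generated. For every normal subgroup $N$ of finite index in $E(R)$ there is an ideal $I$ of finite index such that $[E(R),G(R,I)]\subseteq N$.
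\end{theorem}

Restrictions of the above kinds cannot be avoided. Non-standard automorphisms exist in rank one over $k[t]$~\cite{Rei}, in type $A_2$ over local rings with residue field $\F_2$~\cite{Pet}, and in types $B_2,F_4,G_2$ over perfect fields of characteristic $2,2,3$ respectively. We do not claim that the hypotheses are the weakest possible in each type, and we do not treat anisotropic groups over fields.

Given $\rho$ and an $S$-algebra $B$, let $Y(B)$ be the set of pairs $(f\colon R\to B,\ \Theta\colon G_f\cong H_B)$ such that $\Theta\circ f_*$ equals the induced map $\rho_B\colon E(R)\to H(B)$. The scheme of isomorphisms between $G$ and $H$ over $R\otimes_{\mathbb Z}S$ is smooth and affine~\cite[XXIV, \S1]{SGA}, and $Y$ is a closed subscheme of it. So $Y$ is an affine $S$-scheme.

To prove Theorem~\ref{hom} it suffices to show that \emph{$Y(S)$ consists of one point} $(f,\Theta)$. Indeed, $H$ is adjoint, so uniqueness implies that $\rho(E(R))$ has trivial centralizer in $H(S)$. For $g\in\Gamma$, the element $\Theta f_*(g)^{-1}\rho(g)$ lies in this centralizer, because $E(R)$ is normal.

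Sections 2--4 deal with case (I), and Section~5 with case (II).

\section{Elementary subgroups over finitely generated rings.}

Here $G$ satisfies (I) and has any isogeny type. We first recall the local structure of $G$; see \cite[XXVI, \S7]{SGA} and \cite[Theorem 2]{PS}.

Let $T$ be a maximal split torus of $G_{R_\m}$. Its non-zero weights on $\Lie G$ form an irreducible, possibly non-reduced, root system $\Psi$ of rank at least $2$. Choose bases of the corresponding weight spaces. Denote their elements by $e_j$, and the weight of $e_j$ by $a_j$. There are $T$-equivariant morphisms $x_j$ from $\mathbb A^1$ to the root subgroup of $a_j$, with $x_j(0)=1$ and derivative $e_j$.

A base $\Pi$ of $\Psi$ defines the heights $h(j)$ of the roots $a_j$, and a parabolic subgroup with unipotent radical $U_\Pi$. The map $\xi\mapsto\prod_{h(j)>0}x_j(\xi_j)$, with a fixed order of factors, identifies an affine space with $U_\Pi$. The group law has the form
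\begin{equation}\label{law}
(\xi\eta)_j=\xi_j+\eta_j+p_j(\xi,\eta).
\end{equation}
Here $p_j$ is homogeneous of weight $h(j)$ when $\xi_i,\eta_i$ have weight $h(i)$, and each monomial of $p_j$ involves both $\xi$ and $\eta$.

The algebra $\Lie U_\Pi$ is generated by its part of height one. It is enough to see this on the closed geometric fibre. There the simple absolute roots restrict to elements of $\Pi\cup\{0\}$, and every positive root vector is a non-zero multiple of an iterated bracket of simple root vectors.

All these data and properties extend to $R_s$ for some $s\notin\m$. We call the result a \emph{chart}. For each $j$ there is a base for which $h(j)\geqslant2$ and no simple root is proportional to $a_j$: take one making $a_j$ dominant. We say that it is \emph{adapted to $j$}.

We clear denominators in the usual way. An element of $G(B_s[\xi])$ equal to $1$ at $\xi=0$ comes from such an element of $G(B[\xi])$ after a substitution $\xi\mapsto s^n\xi$. Two such lifts become equal after a further substitution of the same kind.

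Replacing all $e_j$ by $s^ne_j$, we may therefore assume the following. Each $x_j$ comes from $y_j(\tau)\in G(R[\tau])$ with $y_j(0)=1$. For each base, \eqref{law} comes from a group law of the same form on an affine space $\U$ over $R$, and $\xi\mapsto\prod y_j(\xi_j)$ is a homomorphism $\U\to G$. We also write $y_j(\tau)$ for the point of $\U$ with $\xi_j=\tau$ and all other coordinates zero.

Let $\U^h\subseteq\U$ be given by $\xi_j=0$ for $h(j)<h$. The $m_h$ coordinates of height $h$ of a point of $\U^h$ form its \emph{leading term}, which depends additively on the point. Commutators induce bilinear maps $R^{m_h}\times R^{m_1}\to R^{m_{h+1}}$ on leading terms. Over $R_s$ these are the Lie brackets. So there is $c$ such that, for all $h$, the $h$-fold brackets of elements of $R^{m_1}$ span a module containing $s^cR^{m_h}$. Let $d$ bound all heights. We take the same $c,d$ for all bases, and later for all charts of a finite cover. Below, $B$ is any $R$-algebra.

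\begin{lemma}\label{gen}
Let $\Sigma\subseteq B$ be a subset, $M$ its $R$-span, and $M_0\subseteq M$ a submodule. Let $\Delta\subseteq\U(B)$ be generated by all $y_j(\mu)$ with $h(j)=1$ and $\mu\in\Sigma\cup M_0$. Then $\Delta$ contains every $\xi$ with $\xi_j\in s^{cd}M_0M^{h(j)-1}$ for all $j$.
\end{lemma}

\begin{proof}
Put $V_n=\{\xi\mid \xi_j\in s^nM_0M^{h(j)-1}\}$. By homogeneity this is a subgroup normalized by $\Delta$. Take $\mu_1\in M_0$ and $\mu_2,\dots,\mu_h\in\Sigma$. The iterated commutator of the generators $y_{j_1}(s^n\mu_1),y_{j_2}(\mu_2),\dots,y_{j_h}(\mu_h)$ lies in $\Delta\cap V_n\cap\U^h$. Its leading term is $s^n\mu_1\cdots\mu_h$ times the corresponding bracket. These terms generate an additive group containing $(s^{n+c}M_0M^{h-1})^{m_h}$. Hence
$$V_{n+c}\cap\U^h\subseteq\Delta\cdot(V_n\cap\U^{h+1}).$$
Apply this for $h=1,\dots,d$.
\end{proof}

\begin{lemma}\label{comm}
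Let $I$ be an ideal of $B$, and let $N\subseteq\U(B)$ be a subgroup whose leading terms of height one span a $B$-module containing $IB^{m_1}$. Then $[N,\U(B)]$ contains all points of $\U^2$ with coordinates in $(s^cI)^d$.
\end{lemma}

\begin{proof}
For an ideal $J$, let $\U^h(J)$ be the normal subgroup of points of $\U^h$ with coordinates in $J$. For $h\geqslant2$, commutators of $N$ with $\U^{h-1}(J)$ lie in $\U^h(J)$, and their leading terms generate an additive group containing $s^cIJB^{m_h}$. Hence $\U^h(s^cIJ)\subseteq[N,\U(B)]\,\U^{h+1}(J)$. Apply this for $h=2,\dots,d$.
\end{proof}

The next two lemmas follow the Quillen--Suslin method, as in \cite{PS,Vor}. What we need in addition is that the module in Lemma~\ref{patch} does not depend on $n$.

\begin{lemma}\label{dil}
Let $C$ be an $R_s$-algebra, and let $\gamma\in E_P(C[Z])$ with $\gamma(0)=1$. Then for some $e\geqslant1$ the element $\gamma(W^eZ)$ is a product of elements $x_j(Wq)^{\pm1}$ with $q\in C[Z,W]$.
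\end{lemma}

\begin{proof}
Let $E_k$ be generated by all $x_j(W^kq)$, and let $x\in x_i(C)$. If $a_j$ is not a negative multiple of $a_i$, then both roots are positive for some base, and so $x^{\pm1}$ conjugates $x_j(W^kq)$ into $E_k$. Otherwise use Lemma~\ref{gen} for a base adapted to $j$, with $\Sigma=M_0=W^kC[Z,W]$. It expresses $x_j(W^{kd}q)$ through elements of the first kind. Thus $x^{\pm1}$ conjugates $E_{kd}$ into $E_k$.

Since $\gamma(0)=1$, the element $\gamma$ is a product of $E_P(C)$-conjugates of elements $x_j(Zq)^{\pm1}$, $q\in C[Z]$. The lemma follows.
\end{proof}

Fix finitely many charts whose elements $s_1,\dots,s_r$ generate the unit ideal. From now on $j$ runs over the indices of all these charts, and $s(j)$ denotes the element $s_i$ of the chart containing $j$.

Apply Lemma~\ref{dil} in the $i$-th chart to $x_j(Z)$ over $C=R_{s_is(j)}$, and clear the denominators $s(j)$ by rescaling $W$. We get $y_j(s(j)^nZ)\in E_P(R_{s_i}[Z])$ for large $n$. After one more rescaling of the $e_j$, which only changes $c$, we may thus assume that $y_j(B)\subseteq E(B)$ for all $j$ and $B$.

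\begin{lemma}\label{patch}
For every $g\in E(B)$ there is a finitely generated $R$-submodule $M\subseteq B$ such that, for every $n$, the element $g$ is a product of elements $y_j(s(j)^n\mu)^{\pm1}$ with $\mu\in M$.
\end{lemma}

\begin{proof}
Write $g=\gamma(1)$ as in the definition of $E(B)$. Then $\gamma\in E_P(B_{s_i}[X])$ for all $i$. Apply Lemma~\ref{dil} to $\gamma(X+Z)\gamma(X)^{-1}$ and clear denominators by rescaling $W$. We obtain identities over $B[X,Z,W]$ of the form
$$
\gamma\bigl(X+(s_i^{n_i}W)^{e_i}Z\bigr)\gamma(X)^{-1}=\prod_\nu y_{j_\nu}(Wq_\nu)^{\pm1},\qquad s(j_\nu)=s_i.
$$
Let $M$ be spanned by the coefficients of all the polynomials $q_\nu$, for all $i$. Given $n$, write $1=\sum_i s_i^{(n_i+n)e_i}z_i$ with $z_i\in R$. In the $i$-th identity put $W=s_i^n$ and $Z=z_i$, and let $X$ be the sum of the first $i-1$ terms. The left sides multiply to $\gamma(1)$.
\end{proof}

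In particular, for every $n$ the elements $y_j(s(j)^nb)$, $b\in B$, generate $E(B)$. It follows that $E$ takes surjections of rings to surjections, and that a central isogeny maps the elementary subgroup onto the elementary subgroup.

\begin{proof}[Proof of Theorem~\ref{fg}]
By Lemma~\ref{comm} with $N=\U(R)$ and a base adapted to $j$, all elements $y_j(s(j)^{cd}b)$, $b\in R$, lie in $[E(R),E(R)]$. So $E(R)$ is perfect.

\emph{Finite generation.} Put $B=R[\tau,\sigma]$ and $M=R+R\tau+R\sigma$. Let $\Delta\subseteq E(B)$ be generated by $E(R)$ and all $y_j(\tau),y_j(\sigma)$. We use Lemma~\ref{gen} for adapted bases. With $\Sigma=\{1,\tau,\sigma\}$ and $M_0=R$ it gives $y_j(s(j)^{cd}M)\subseteq\Delta$. If $y_j(s(j)^nM^k)\subseteq\Delta$ for all $j$, then with $\Sigma=M_0=s(j)^nM^k$ it gives $y_j(s(j)^{(c+n)d}M^{2k})\subseteq\Delta$. So for every $k$ there is $n$ such that $\Delta$ contains all $y_j(s(j)^nM^k)$. By Lemma~\ref{patch}, $\Delta=E(B)$.

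Hence all $y_j(\tau-\sigma)$ and $y_j(\tau\sigma)$ are words in the elements $y_i(\tau),y_i(\sigma)$ and in finitely many elements of $E(R)$. Let $\Delta_0$ be generated by the latter elements and by all $y_j(b)$, where $b$ is $1$ or one of finitely many generators of the ring $R$. The set of $b\in R$ such that $y_j(b)\in\Delta_0$ for all $j$ is a subring containing these generators. It is therefore $R$, and $\Delta_0=E(R)$.

\emph{Subgroups of finite index.} For each chart and base, the preimage of $N$ in $\U(R)$ is normal of finite index. So its leading terms of height one span a submodule of finite index in $R^{m_1}$. Products of ideals of finite index in $R$ have finite index. Thus Lemma~\ref{comm} gives an ideal $I$ of finite index with $y_j(s(j)^{cd}I)\subseteq N$ for all $j$.

Following Stein's relativization argument, put $D=\{(b,b')\in R^2\mid b-b'\in I\}$. The second projection $E(D)\to E(R)$ is split by the diagonal, and $E(D)$ is generated by the sets $y_j(s(j)^{cd}D)$. So the kernel of this projection is the normal closure of the sets $y_j(s(j)^{cd}(I\times0))$. The first projection maps it into $N$. For $x\in E(R)$ and $g\in G(R,I)$, the commutator $[(x,x),(g,1)]$ lies in this kernel, because $E(D)$ is normal in $G(D)$. Hence $[x,g]\in N$.
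\end{proof}

\section{Linear equations over finite local rings.}

Let $A$ be a finite local ring with maximal ideal $\m$ and residue field $k=\F_q$ of characteristic $p$, where $q>2$. It is an algebra over the Witt ring $O$ of $k$. By Lang's theorem and smoothness of the scheme of isomorphisms, every simple group over $A$ comes from a quasi-split group over $O$.

In this section $G$ is a simply connected quasi-split simple group over $O$ satisfying (I). Fix a maximal torus $T$ of a Borel subgroup. Let $\Psi$ be the relative root system, and let $U_b$, $b\in\Psi$, be the root subgroups; $U_b$ contains $U_{2b}$ if $2b\in\Psi$. For a field $K\supseteq k$ put $\h=\Lie(G^{\ad})\otimes K$. We describe all cocycles $G(A)\to\h$. Related computations of deformation rings are in \cite{Dor,EM} for $\mathrm{SL}_n$ and in \cite{BA} for general types under additional hypotheses. We give a direct proof valid for all $q>2$.

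The assertions below can be checked after extending $K$, so we take $K$ algebraically closed in the proofs. Then $\h=\mathfrak t\oplus\bigoplus_{\beta\in\Phi}Ke_\beta$. The simple roots form a basis of $\mathfrak t^*$, and all $h_\beta=[e_\beta,e_{-\beta}]$ are non-zero. Hence only $0$ commutes with all root vectors.

A root $\alpha\in\Psi$ of maximal length is called \emph{long}. It is the restriction of a unique absolute root, which is long and is also denoted by $\alpha$. Its root subgroup is $\{x_\alpha(a)\}$. The coroot $\alpha^\vee$ defines gradings $\Lie G=\bigoplus\g_i$ and $\h=\bigoplus\h_i$, with $|i|\leqslant2$ and $\h_{\pm2}=Ke_{\pm\alpha}$. The map $\ad e_\alpha\colon\h_{-1}\to\h_1$ is bijective, and the bracket gives a perfect alternating form $\omega$ on $\g_1\ne0$. With a bar for reduction modulo $\m$,
\begin{equation}\label{long}
\Ad x_\alpha(a)=1+\bar a\ad e_\alpha+\bar a^2N_\alpha,
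\end{equation}
where $N_\alpha$ maps $\h_{-2}$ to $\h_2$ and kills the other $\h_i$.

\begin{lemma}\label{fin}
{\rm(a)} The group $G(k)$ fixes no non-zero vector of $\h$. An automorphism of $G^{\ad}_K$ fixing the image of $G(k)$ pointwise is trivial.

{\rm(b)} We have $G(A)=E(A)$, and $G(A,\m)$ is the normal closure of $x_\alpha(\m)$.
\end{lemma}

\begin{proof}
Let $V\subseteq\Lie G_K$ be spanned by the $G(k)$-conjugates of $e_\alpha$. Since $q>2$, formula \eqref{long} shows that $\ad v$, for $v\in V$, is a linear combination of operators from $\Ad G(k)$. In particular $[V,V]\subseteq V$. In our characteristics $\Lie G_K$ is perfect, and its quotient by the centre is an irreducible $G_K$-module~\cite{Hiss}. It remains irreducible for $G(k)$ by Steinberg's restriction theorem~\cite[\S13]{Stb}. So $V$ maps onto this quotient, and $V\supseteq[V,V]=\Lie G_K$.

A fixed vector in $\h$ therefore commutes with all root vectors, and is zero. The differential of an automorphism as in (a) commutes with all $\ad e_\beta$. So it fixes all $e_\beta$, hence all of $\h$, and the automorphism is trivial.

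For (b), recall that $E(A)$ maps onto $E(k)=G(k)$. By the above, the conjugates of $x_\alpha(\m^i)$ under $E(A)$ generate $G(A,\m^i)/G(A,\m^{i+1})=\Lie G_k\otimes_k\m^i/\m^{i+1}$ for every $i\geqslant1$.
\end{proof}

A derivation $\partial\colon A\to K$ kills $O$. So $a\mapsto\bar a+\varepsilon\partial a$ is an $O$-homomorphism $A\to K[\varepsilon]/(\varepsilon^2)$. It sends $g\in G(A)$ to a point $(1+\varepsilon c_\partial(g))\bar g$ of $G^{\ad}$, where $c_\partial$ is a cocycle.

\begin{lemma}\label{coc}
Every cocycle $c\colon G(A)\to\h$ is the sum of a coboundary and a cocycle $c_\partial$.
\end{lemma}

\begin{proof}
Let $T_0\cong T(k)$ be the prime-to-$p$ part of $T(A)$. We may assume that $c(T_0)=0$, so that $c(tgt^{-1})=t\,c(g)$ for $t\in T_0$. We regard $k^*$ as a subgroup of $A^*$. For commuting $g,g'$ we have $(g-1)c(g')=(g'-1)c(g)$.

\emph{Long roots.} We arrange that $c(x_\alpha(A))\subseteq Ke_\alpha$ for all long $\alpha$. Fix $\alpha$ and write $c(x_\alpha(a))=v(a)=\sum v_i(a)$ with $v_i(a)\in\h_i$. Let $Q$ be the unipotent subgroup with Lie algebra $\g_1+\g_2$. For $u\in Q(A)$ let $u_1$ be its image in $Q(A)/x_\alpha(A)=\g_1\otimes A$. Then
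\begin{equation}\label{star}
(u-1)v(a)=(x_\alpha(a)-1)c(u).
\end{equation}
The right side has no negative components, and its component of degree $0$ lies in $Kh_\alpha$. In degree $-1$ we get $[\h_1,v_{-2}]=0$, so $v_{-2}=0$. In degree $0$ we get $[\h_1,v_{-1}]\subseteq Kh_\alpha$.

If $p$ is odd, conjugation by $\alpha^\vee(-1)$ gives $v_{-1}=v_1=0$. If $p=2$, then $\Phi$ is simply laced. For a root $\beta$ of degree $1$, the vectors $h_\alpha,h_\beta$ are then independent, since the Cartan matrix of $A_2$ has determinant $3$. Taking the $\mathfrak t$-component of $[e_\beta,v_{-1}]$, we again find $v_{-1}=0$. In all cases it follows that $v_0$ and $v_1$ are additive.

If some $t\in T_0$ fixes the values of $v_0$ and $\alpha(t)\ne1$, then $v_0((\alpha(t)-1)a)=0$ for all $a$, so $v_0=0$. For $q>3$ we take $t=\alpha^\vee(\zeta)$ with $\zeta\in k^*$, $\zeta^2\ne1$.

Let $q=3$. Write $\h_0=Kh_\alpha\oplus\mathfrak l$, where $\mathfrak l$ is the centralizer of $e_\alpha$ in $\h_0$, and let $w$ be the $\mathfrak l$-component of $v_0(a)$. Relation \eqref{star} also holds for $u\in U_b(A)$ with $b\perp\alpha$, and shows that these elements fix $w$. Grade $\mathfrak l$ by the height in its own root system. The lowest component of $w$ commutes with the part of height one, hence with all positive root vectors of $\mathfrak l$. Since $h_\beta\ne0$ for all $\beta$, this component cannot have negative height. By symmetry $w\in\mathfrak t$, and all roots of $\mathfrak l$ vanish on $w$.

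Thus $v_0=0$ unless $\alpha(T_0)=1$. If $\Phi\ne C_l$, the highest root has pairing $1$ with a simple coroot, and on the corresponding factor of $T(k)$ it is a norm map onto $k^*$. So only the split groups of type $C_l$, $l\geqslant2$, remain. For them $w=0$, so $v_0(a)\in Kh_\alpha$. For $a\in\m$, relation \eqref{star} in degree $1$ gives $v_0(a)=0$. Hence $v_0(a)=\bar a\,v_0(1)$. We remove this term by subtracting the coboundary of a multiple of $e_{-\alpha}$. This coboundary vanishes on $T_0$ and on all other long root subgroups.

It remains to treat $v_1$ for $p=2$. Now \eqref{star} gives $c(u)_{-2}=0$ in degree $0$, and $[\bar u_1,v_1(a)]=\bar a[e_\alpha,c(u)_0]$ in degree $2$. So $v_1(a)=\bar a\,v_1(1)$. Conjugation by $\alpha^\vee(\zeta)$, $\zeta\ne1$, gives $\zeta^2v_1(1)=\zeta v_1(1)$. Hence $v_1=0$.

\emph{Other roots.} Let $u$ lie in $Q(A)$, or in $U_b(A)$ with $b\perp\alpha$. The left side of \eqref{star} is now zero, so $c(u)\in\h_{\geqslant0}$. In the second case we may also use $-\alpha$, and get $c(u)\in\h_0$. In the first case $u_1\mapsto c(u)_0$ is additive and invariant under multiplication by $k^*$, so it is zero. Thus $c(Q(A))\subseteq\h_1+\h_2$.

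Consequently, if a relative weight $b'$ occurs in $c(U_b(A))$, then $\langle b',\alpha^\vee\rangle$ and $\langle b,\alpha^\vee\rangle$ have the same sign ($+$, $0$ or $-$) for all long $\alpha$. For a root $b$ which is not long this forces $b'\in\{b,2b\}$. Indeed, in $B_n$ ($n\geqslant3$), $F_4$ and $G_2$ the long roots orthogonal to $b$ span $b^\perp$. In $C_n$ and $BC_n$ the long roots lie on the coordinate axes, and the signs of the coordinates determine a root up to a factor $2$. So $c(U_b(A))\subseteq\Lie U_b\otimes K$ for all $b$.

\emph{The derivation.} Fix $\alpha$ and write $c(x_\alpha(a))=\delta(a)e_\alpha$. Let $c_1\colon\g_1\otimes A\to\h_1$ be the additive map induced by $c$. Applying $c$ to $[u,u']=x_\alpha(\omega(u_1,u'_1))$ gives
$$\delta(\omega(u_1,u_1'))=\omega(c_1(u_1),\bar u_1')+\omega(\bar u_1,c_1(u_1')).$$
Choose $u_1,u_1'$ with $\omega(u_1,u_1')=1$, and replace them by $au_1,a'u_1'$. Then $\delta(aa')=\delta_1(a)\bar a'+\bar a\,\delta_2(a')$ for some functions $\delta_1,\delta_2$. Putting $a=1$ and then $a'=1$, we deduce that $\partial a=\delta(a)-\bar a\,\delta(1)$ is a derivation.

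Subtracting $c_\partial$ preserves the properties obtained so far and makes $c$ zero on $x_\alpha(\m)$. The restriction of $c$ to $G(A,\m)$ is an equivariant homomorphism, so it vanishes by Lemma~\ref{fin}(b). Thus $c$ is a cocycle of $G(k)$.

\emph{Simple roots.} Let $b\in\Psi$ be simple, and let $\beta\in\Phi$ restrict to $b$. The $\beta$-coordinate identifies $U_b(k)/U_{2b}(k)$ with a line over the field of definition $k_b$ of $\beta$. The $e_\beta$-component of $c$ is an additive function on this line which commutes with multiplication by $\beta(T(k))$. This group contains all squares in $k_b^*$. If $2b\in\Psi$, it is all of $k_b^*$, as one sees from the adjacent simple coroot in type ${}^2A_{2n}$, $n\geqslant2$. Squares generate $k_b$ additively, so the function is a multiple of the $\beta$-coordinate.

Subtracting the coboundary of an element of $\mathfrak t$, we make these functions zero for all simple $\beta$ at once. Then $c(U_b(k))=0$ if $2b\notin\Psi$. If $2b\in\Psi$, then $c\colon U_b(k)\to Ke_{2b}$ is a homomorphism, so it kills the commutator subgroup $U_{2b}(k)$. Choose $t\in T(k)$ such that $\beta(t)\ne1$ has norm $1$. It fixes $e_{2b}$, so equivariance gives $c(U_b(k))=0$ here too.

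By Lemma~\ref{gen} the simple root subgroups generate a Sylow $p$-subgroup of $G(k)$. A cocycle vanishing on this subgroup is a coboundary.
\end{proof}

\section{Homomorphisms in local rank at least two.}

Let $G$ be adjoint and satisfy (I). The primes of $R$ with residue field $\F_2$ form a closed set. Let $Y^\circ\subseteq Y$ be the preimage of its complement under $Y\to\Spec R$.

\begin{lemma}\label{open}
If $R$ is finitely generated, then for every homomorphism $\rho\colon E(R)\to H(S)$ the morphism $Y^\circ\to\Spec S$ is an open immersion.
\end{lemma}

\begin{proof}
By Theorem~\ref{fg}, both $H$ and $\rho$ are defined over a finitely generated subring of $S$. The formation of $Y^\circ$ commutes with base change, so we may assume $S$ finitely generated. Then $Y^\circ$ has finite type over $\mathbb Z$. It suffices to prove that our morphism is smooth and is injective on $\overline\F_p$-points for all $p$. It is then \'etale, and its diagonal is an open immersion containing all closed points. So it is an \'etale monomorphism, that is, an open immersion.

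\emph{Injectivity.} Let $K=\overline\F_p$ be an $S$-algebra, and let $(f,\Theta),(f',\Theta')\in Y^\circ(K)$. The kernels $\m,\m'$ of $f,f'$ are maximal ideals. If they were distinct, $E(R)$ would map onto $E(R/\m)\times E(R/\m')$, and the non-trivial map $\rho_K$ could not factor through both factors. So $f,f'$ are embeddings of the same finite field $k\ne\F_2$.

For a long root $\alpha$ of $G_k$ and $a\in k$, put $M(a)=\Ad\rho_K(x_\alpha(a))-1$. By \eqref{long}, the operator $M(a)-rM(1)$ has rank at most $1$ for $r=f(a)$. For every other $r\in K$ its rank is at least $\dim\h_{-1}\geqslant2$. Hence $f=f'$, and $\Theta=\Theta'$ by Lemma~\ref{fin}(a).

\emph{Smoothness.} We use the infinitesimal criterion at closed points~\cite[17.14.2]{EGA}. Let $B$ be an $S$-algebra which is a finite local ring with residue field $K$, and let $I\cong K$ be a square-zero ideal of $B$. We must lift a point $(\bar f,\bar\Theta)\in Y^\circ(B/I)$ to $B$. Let $\m$ be the kernel of $R\to K$, and put $k=R/\m$.

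By Lemma~\ref{fin}(a) and induction on the length of $B$, every subgroup of $H(B)$ with reduction $\rho_K(E(R))$ has trivial centralizer. So Theorem~\ref{fg} shows that $\rho_B$ factors through $E(R/J)$ for an ideal $J\subseteq\ker\bar f$ of finite index. Write $R/J=A\times A'$, where $A$ is the local factor at $\m$. The image of $E(A')$ centralizes that of $E(A)$, so it is trivial. Thus $\rho_B$ factors through $E(A)$, and $\bar f$ through $A$.

Let $G_0$ be a quasi-split model of $G_A$ over the Witt ring $O$ of $k$, and let $\tilde G_0$ be its simply connected cover. The ring $B$ is canonically an $O$-algebra, and $\bar f$ is $O$-linear. Lift $\bar\Theta$ to an isomorphism $G_{0,B}\cong H_B$, and identify these groups by it.

The ring $\tilde A=A\times_{B/I}B$ is finite and local, with residue field $k$. By Lemma~\ref{fin}(b) we have two homomorphisms $\tilde G_0(\tilde A)\to G_0(B)$, namely $\rho_B\circ\mathrm{pr}_{1*}$ and $\mathrm{pr}_{2*}$. They agree modulo $I$, so they differ by a cocycle with values in $\h\otimes_KI$. By Lemma~\ref{coc} there are a derivation $\partial\colon\tilde A\to I$ and an element $z\in G_0(B,I)$ such that
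$$\rho_B\,\mathrm{pr}_{1*}(g)=z\,\tilde f_*(g)\,z^{-1},\qquad \tilde f=\mathrm{pr}_2+\partial .$$
Taking $g=x_\alpha(a)$ with $a\in\ker\mathrm{pr}_1$, we see that the ring homomorphism $\tilde f$ factors through $A$. Together with conjugation by $z$, it is the required lift.
\end{proof}

For arbitrary $R$, the group $G$ comes from a group satisfying (I) over a finitely generated subring $R_0$. If $R$ has no residue field $\F_2$, we choose $R_0$ with the same property. This is possible because the property means that the elements $r^2-r$ generate the unit ideal. Let $R_i$ run over the finitely generated subrings containing $R_0$. By Lemma~\ref{patch}, $E(R)$ is the union of the images of the groups $E(R_i)$. Fix an integer $C\geqslant25920$ bounding the numbers of $\F_2$-points of all adjoint groups of type $\Phi$ over $\F_2$.

We use the following theorem of Larsen and Pink~\cite[Theorem 0.5]{LP}. Let $H$ be a split adjoint simple group over $\mathbb Z$. There is a family of proper closed subgroups of the fibres of $H$, parametrized by a scheme of finite type over $\mathbb Z$, with this property. If a finite subgroup $\Delta$ of a geometric fibre lies in no member of the family, then
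$$[H^F,H^F]\subseteq\Delta\subseteq H^F$$
for a Frobenius (that is, Steinberg) endomorphism $F$ of that fibre, and $[H^F,H^F]$ is simple.

\begin{lemma}\label{points}
Let $K$ be an algebraically closed field, and let $\rho\colon E(R)\to H(K)$ satisfy {\rm(a)} or {\rm(b)} of Theorem~\ref{hom}. Then $\rho$ is standard on every $E(R_i)$.
\end{lemma}

\begin{proof}
We first consider a finitely generated ring $R$ and a homomorphism of $E(R)$ onto a finite simple group $\Delta=[H^F,H^F]$. We assume that either $|\Delta|>C$ or (b) holds. By Theorem~\ref{fg} the homomorphism factors through a product of groups $E(A)$ over finite local rings. Their congruence subgroups are nilpotent, so it factors through $E(k)$ for a residue field $k$. Here $k\ne\F_2$, the group $E(k)$ is simple, and $E(k)\cong\Delta$.

The coincidences between finite simple groups of Lie type are listed in \cite[Theorem 2.2.10]{GLS}. Those involving a group of relative rank at least $2$ over a field other than $\F_2$ are $B_l(2^n)\cong C_l(2^n)$ and $\mathrm{PSp}_4(3)\cong\mathrm{PSU}_4(2)$, the latter of order $25920$. Our assumptions exclude both. So some standard homomorphism maps $E(k)$ onto $\Delta$. Every automorphism of $E(k)$ is a product of inner, diagonal, field and graph automorphisms~\cite[Theorem 2.5.1]{GLS}, and no exceptional graph automorphisms occur in our characteristics. Hence our homomorphism is standard. This also settles the lemma when $\rho$ has finite image, since that image is attained on all large $E(R_i)$.

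Now let $\rho$ have dense image. By the noetherian property, some finite subset $X$ of the image lies in no member of the Larsen--Pink family. Enlarge $X$ so that $|X|>C$. It suffices to consider those $R_i$ for which $X\subseteq\rho(E(R_i))$. By Theorem~\ref{fg} this group lies in $H(S_0)$ for a finitely generated subring $S_0\subseteq K$, where we use the split model of $H$.

The points of $\Spec S_0$ at which $X$ falls into a member of the family, or two elements of $X$ coincide, form a constructible set. It does not contain the generic point. Choose a closed point outside it. There the image of the perfect group $E(R_i)$ is a simple group $[H^F,H^F]$ of order greater than $C$. By the first part of the proof, the scheme $Y^\circ$ of $E(R_i)\to H(S_0)$ is non-empty. By Lemma~\ref{open} it contains the generic point of $\Spec S_0$, and so has a point over $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom} in case {\rm(I)}]
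Let $Y_i$ be the scheme attached to $E(R_i)\to H(S)$. Then $Y_i=Y_i^\circ$ for all large $i$. Under (b) this is clear. Under (a), consider the open set of points of $\Spec S$ at which the image of $E(R_i)$ has more than $C$ elements. These sets increase with $i$, and their union contains all closed points. By quasi-compactness one of them is $\Spec S$, which gives the claim.

For such $i$, the morphism $Y_i\to\Spec S$ is an open immersion by Lemma~\ref{open}. Its image contains all closed points by Lemma~\ref{points}, so it is an isomorphism. Thus $Y_i(S)$ consists of one pair $(f_i,\Theta_i)$. By uniqueness these pairs are compatible, and they define the unique point of $Y(S)$.
\end{proof}

\section{Homomorphisms over semilocal rings.}

Let $G$ be adjoint and satisfy (II). On each connected component of $\Spec R$ take the coroot of the highest relative root. We get a cocharacter $\lambda$ of $G$ and a grading $\Lie G=\bigoplus_{|i|\leqslant2}\g_i$, with $\g_2$ nowhere zero. Let $L$ be the centralizer of $\lambda$, let $U^\pm$ be the corresponding unipotent radicals, and let $\Omega=U^-LU^+$ be the open cell. We use the following standard facts; see \cite[XXVI, \S\S5--7]{SGA}.

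The groups $U^\pm$ generate $G$ as an fppf sheaf, and $U^\pm(R)$ generate $E(R)$. We have $G(R)=E(R)L(R)$, and some element of $G(R)$ inverts $\lambda$. Taking commutators with it, we get
$$\lambda(\Lambda)\subseteq L_E:=L(R)\cap E(R),\qquad\text{where }\Lambda=\{t^2\mid t\in R^*\}.$$
Since $U^\pm$ has class at most $2$ and $1/2\in R$, there is a canonical $L$-equivariant isomorphism $\exp\colon\g_{\pm1}\oplus\g_{\pm2}\to U^\pm$ with $\exp v\exp v'=\exp(v+v'+\frac12[v,v'])$.

\begin{lemma}\label{prep}
{\rm(a)} Let $V\subseteq\mathbb A^n_R$ be an open subscheme meeting every closed fibre. Then $V(R)$ is schematically dense in $V_B$ for every $R$-algebra $B$.

{\rm(b)} The ring $R$ is additively generated by fourth powers of units. Hence, let $\eta$ be an additive map from an $R$-module to an $S$-module, whose image has zero annihilator. If $\eta(t^iv)=\chi(t)\eta(v)$ for all $v$ and all $t\in\Lambda$, where $i\in\{1,2\}$ and $\chi(t)\in S$, then $\eta$ is semilinear with respect to a ring homomorphism $R\to S$.

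{\rm(c)} On a geometric fibre, $\g_2$ is an irreducible $L$-module, and no non-zero element of $\g_1$ commutes with $\g_1$. Hence, if $\Spec R$ is connected and $\g_1\ne0$, then $[\g_1,\g_1]=\g_2$.
\end{lemma}

\begin{proof}
(a) The set $V$ contains a principal open set defined by a polynomial which is non-zero modulo every maximal ideal. This polynomial is a non-zero-divisor over every $B$, so we may assume that $V$ is this set. Fix a bound on the degree. Since the residue fields are infinite, the Chinese remainder theorem gives points of $V(R)$ such that evaluation of polynomials of bounded degree at them is an isomorphism over all residue fields. It is then an isomorphism over $R$, and over $B$.

(b) Let $R_4$ be the subring spanned by fourth powers of units. It contains $F(r)=(1+r)^4-(1-r)^4=8r+8r^3$ whenever $1-r^2$ is a unit. By (a) there is a fourth power $a$ such that $a-a^3$ is a unit. Then $R_4$ contains $F(ar)-a^3F(r)=8(a-a^3)r$ whenever $(1-r^2)(1-a^2r^2)$ is a unit. By (a), every element of $R$ is a sum of two such $r$. So $R_4=R$, and the second assertion follows.

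(c) Order the absolute roots compatibly with $\lambda$. Every positive root can be raised to the highest root by adding simple roots one at a time, and the corresponding structure constants are non-zero. For a root of degree $2$, only simple roots of $L$ are added. This proves irreducibility. The elements of $\g_1$ commuting with $\g_1$ form an $L$-submodule. If it were non-zero, it would contain a root vector killed by all positive root vectors. But the highest root has degree $2$. The last assertion follows by Nakayama's lemma.
\end{proof}

Let $\pi_n\colon(U^+\times U^-)^n\to G$ be the product map, and put $V_n=\pi_n^{-1}(\Omega)$. Applying (a) to $V_n$ for large $n$, we see that $E(R)$ and $L_E$ are dense in all geometric fibres of $G$ and $L$ respectively.

Call $t\in\Lambda$ \emph{regular} if $t^2-1$ is a unit. By (a), every subgroup of finite index in $\Lambda$ contains a regular element. For regular $t$ the commutators $[\lambda(t),u]$, $u\in U^\pm(R)$, generate $U^\pm(R)$. So $E(R)$ is perfect, is the normal closure of $\lambda(t)$, and has no non-trivial finite quotients. In particular, large residual images are dense.

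\begin{lemma}\label{uniq}
For every homomorphism $\rho\colon E(R)\to H(S)$ and every $S$-algebra $B$, the set $Y(B)$ has at most one element.
\end{lemma}

\begin{proof}
Let $(f,\Theta)\in Y(B)$, and choose $v\in\g_2$ non-zero modulo every maximal ideal. Then
$$\Ad\rho_B(\exp rv)-\Ad\rho_B(\exp(-rv))=2f(r)\ad(d\Theta(v)).$$
The operator $\ad(d\Theta(v))$ is non-zero in every fibre, so it has zero annihilator. Comparing with $r=1$, we see that $\rho$ determines $f$. By Lemma~\ref{prep}(a) it then determines $\Theta$ on $U_f^\pm$, and hence on $G_f$.
\end{proof}

In the next two lemmas we may assume $\Spec R$ connected. Indeed, $E(R)$ is the product of the elementary groups of the components, and one of the factors must have dense residual image. Once $\rho$ is standard on this factor, the other factors map to the centralizer of its image. This centralizer is trivial by Lemma~\ref{uniq}.

\begin{lemma}\label{field}
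If $K$ is an algebraically closed field, then every homomorphism $\rho\colon E(R)\to H(K)$ with dense image is standard.
\end{lemma}

\begin{proof}
We first adapt an argument of \cite{BT}. Let $\sigma$ be a homomorphism from $E(R)$ onto a dense subgroup of a connected semisimple $K$-group $D$. Denote the closures of $\sigma(U^\pm(R))$ and $\sigma(L_E)$ by $\bar U^\pm$ and $\bar L$. We claim that \emph{$\bar U^\pm$ are the unipotent radicals of opposite parabolic subgroups with common Levi subgroup $\bar L$}.

The closure of $\sigma(\lambda(\Lambda)U^+(R))$ is solvable. Its identity component contains $\sigma\lambda(t)$ for a regular $t$. So this component contains $\sigma(U^+(R))$, and then so does its commutator subgroup. Hence $\bar U^+$, and likewise $\bar U^-$, is a unipotent subgroup of a Borel subgroup. By \cite[3.1]{BT71} there are parabolic subgroups $P^\pm$ which contain the normalizers of $\bar U^\pm$ and whose unipotent radicals $N^\pm$ contain $\bar U^\pm$. In particular $\bar L\subseteq P^+\cap P^-$.

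The group $E(R)$ maps onto the product of the dense subgroups $E(R/\m)$. So for any $m$ we can choose $g_1,\dots,g_m\in E(R)$ such that, in each closed fibre, no point lies outside more than $\dim G$ of the sets $g_i\Omega$. For large $m$ the sets $g_i\Omega(R)$ then cover $G(R)$. Since $E(R)\cap\Omega(R)=U^-(R)L_EU^+(R)$, the set $\bar U^-\bar L\bar U^+$ is dense in $D$.

Thus $N^-P^+$ and $N^+P^-$ are dense. With respect to a maximal torus of $P^+\cap P^-$, every root outside $P^\pm$ is therefore a root of $N^\mp$. So $P^+$ and $P^-$ are opposite. The set $\bar U^-\bar L\bar U^+$ is closed and dense in their open cell, and the claim follows.

Apply the claim to $\rho$. The group $\rho\lambda(\Lambda)$ is central in $\bar L$, and $\bar U^+\ne1$. A simple root of $H$ occurring in $\bar U^+$ gives a non-zero homomorphism $\psi\colon\bar U^+\to\mathbb G_a$, which conjugation by $\rho\lambda(t)$ multiplies by a scalar. If $\g_1\ne0$, then $\psi\rho\exp$ kills $\g_2=[\g_1,\g_1]$. Whether or not $\g_1=0$, Lemma~\ref{prep}(b) therefore gives a ring homomorphism $f\colon R\to K$ and a linear form $\ell$ on $\Lie U^+_f$ with
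\begin{equation}\label{link}
\psi(\rho(u))=\ell(\log f_*(u)),\qquad u\in U^+(R).
\end{equation}

Let $D$ be the closure of the image of $(f_*,\rho)$ in $G_f\times H$. If $D$ were the whole product, then by the claim the closure of the image of $U^+(R)$ would be $U_f^+\times\bar U^+$. This contradicts \eqref{link}. Both factors are simple as abstract groups, so by Goursat's lemma both projections of $D$ are bijective. They are thus isogenies of simple groups.

The structure constants of $\Phi$ are non-zero in $K$, so there are no special isogenies. Each projection is therefore a central isogeny followed, in positive characteristic, by a power of Frobenius~\cite[\S3]{BT}. After composing $f$ with a suitable integer power of the Frobenius automorphism of $K$, we obtain $\rho=\Theta\circ f_*$ with an isomorphism $\Theta$.
\end{proof}

\begin{lemma}\label{local}
Let $S$ be a henselian local ring with maximal ideal $\n$ and algebraically closed residue field $K$. Then every homomorphism $\rho\colon E(R)\to H(S)$ with dense residual image is standard.
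\end{lemma}

\begin{proof}
By Lemma~\ref{field}, the reduction of $\rho$ is $\bar\Theta\circ\bar f_*$. In particular $2\in S^*$. The group $H$ is split, so $\bar\Theta\lambda$ lifts to a cocharacter $\lambda'$ of $H$. Let $L'$, $U'^{\pm}$ and $\Lie H=\bigoplus\h_i$ be the associated subgroups and grading.

\emph{The Levi subgroup.} Put $l_0=\rho\lambda(t_0)$ with $t_0$ regular. The map $H\times L'\to H$, $(g,l)\mapsto glg^{-1}$, is smooth at $(1,\bar l_0)$. By Hensel's lemma, after conjugating $\lambda'$ by an element of $H(S,\n)$, we have $l_0\in L'(S)$. For $l\in L_E$, the element $\rho(l)$ lies in the open cell and commutes with $l_0$. So its three components commute with $l_0$. Since $\Ad l_0-1$ is invertible on $\h_i$ for $i\ne0$, we get $\rho(L_E)\subseteq L'(S)$.

\emph{The unipotent radicals.} Let $v\in\g_i$ with $i\in\{1,2\}$, and put $x(r)=\rho(\exp rv)$. The condition $x(1)\in U'^+$ is defined by a finitely generated ideal $I\subseteq\n$. Conjugating by $\rho\lambda(\Lambda)$ and using Lemma~\ref{prep}(b), we see that all $x(r)$ lie in $U'^+$ modulo $I$.

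Suppose that $I\ne0$. By Nakayama's lemma there is an ideal $I_1\subset I$ with $I/I_1\cong K$. Let $\varepsilon$ generate $I/I_1$. Modulo $I_1$ write $x(r)=(1+\varepsilon y(r))u(r)$ with $u(r)\in U'^+$. This defines a non-zero cocycle $y$ with values in $\Lie H_K/\Lie U'^+_K$. Its lowest non-zero component $y_j$ has degree $j\leqslant0$, is additive, and satisfies $y_j(t^ir)=\bar f(t)^jy_j(r)$ for $t\in\Lambda$.

By Lemma~\ref{prep}(b) there is a ring homomorphism $f'\colon R\to K$ with $f'(t)^i=\bar f(t)^j$ on $\Lambda$. The function $F(r)=f'(r)^{2i}\bar f(r)^{-2j}$ equals $1$ on $R^*$, and $F(0)=0$. It is a product of $n=2i-2j$ additive functions, so
$$\sum_{J\subseteq\{0,\dots,n\}}(-1)^{|J|}F\Bigl(\sum_{\nu\in J}r_\nu\Bigr)=0\qquad\text{for all }r_0,\dots,r_n\in R.$$
By Lemma~\ref{prep}(a) we can make all non-empty subsums units. The left side is then $-1$, a contradiction. Hence $\rho(U^+(R))\subseteq U'^+(S)$, and similarly for $U^-$.

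\emph{The ring homomorphism.} Put $\eta=\log\circ\rho\circ\exp\colon\g_1+\g_2\to\h_1+\h_2$. Sums and brackets are expressed through products and square roots in the group, so $\eta$ preserves them. It is $L_E$-equivariant, and its image spans the target by Nakayama's lemma. Also $\eta(\g_2)\subseteq\h_2$, since either $\g_2=[\g_1,\g_1]$ or $\h_1=0$.

By density of $L_E$, Lemma~\ref{prep}(c), Burnside's theorem and Nakayama's lemma, $\rho(L_E)$ spans $\operatorname{End}_S\h_2$. So each $\rho\lambda(t)$, $t\in\Lambda$, acts on $\h_2$ by a scalar. By Lemma~\ref{prep}(b), the map $\eta|_{\g_2}$ is semilinear for a ring homomorphism $f\colon R\to S$. This $f$ lifts $\bar f$, and the scalar is $f(t)^2$.

Write $\eta|_{\g_1}=\eta_1+\eta_2$, with $\eta_i$ taking values in $\h_i$. For $v,v'\in\g_1$ we have $[\eta(rv)-f(r)\eta(v),\eta(v')]=0$. The map $\h_1\to\operatorname{Hom}(\h_1,\h_2)$ is injective modulo $\n$, hence injective. So $\eta_1$ is $f$-semilinear.

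Further, $\eta_2(tv)=f(t)^2\eta_2(v)$ for $t\in\Lambda$. Choose $r$ such that $a=(1-r^2)^2$, $b=(2r)^2$ and $a+b=(1+r^2)^2$ are units. Additivity gives $2f(ab)\eta_2=0$, so $\eta_2=0$. Thus $\eta$ extends to an isomorphism of Lie algebras over $S$, and $\rho|_{U^+(R)}$ extends to an isomorphism $\Theta^+\colon U_f^+\to U'^+$.

For $U^-$ we get in the same way a ring homomorphism $f^-$ and an isomorphism $\Theta^-$. The module $[[\h_2,\h_{-2}],\h_2]\subseteq\h_2$ is non-zero modulo $\n$. Acting on it by $\rho\lambda(t)$ gives $f(t)^2=f^-(t)^2$ for $t\in\Lambda$. Hence $f^-=f$.

\emph{The isomorphism.} Let $\pi_n'\colon(U_f^+\times U_f^-)^n\to H$ be the product of the images under $\Theta^\pm$. On $V_n$ write $\pi_n=u^-lu^+$, and over $S$ put $l'=\Theta^-(u^-)^{-1}\,\pi_n'\,\Theta^+(u^+)^{-1}$. The identity
$$l'\,\Theta^\pm(u)\,l'^{-1}=\Theta^\pm(lul^{-1})$$
holds at the $R$-points of $V_n\times U^\pm$, because there $l'=\rho(l)$. By Lemma~\ref{prep}(a) it holds identically over $S$.

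If $\pi_n(x)=1$ for a point $x$ over some $S$-algebra, then $x\in V_n$ and $u^\pm(x)=l(x)=1$. So $\pi'_n(x)$ centralizes $U'^\pm$, and is trivial. Thus $\Theta^\pm$ extend to a surjective homomorphism of fppf sheaves $\Theta\colon G_f\to H$. Its reduction is $\bar\Theta$, so $d\Theta$ is bijective and $\Theta$ is \'etale. The kernel of $\Theta$ in each geometric fibre is finite, \'etale and normal, hence central, hence trivial. So $\Theta$ is an isomorphism. Finally, $\rho=\Theta\circ f_*$ on $U^\pm(R)$, and therefore on $E(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom} in case {\rm(II)}]
For each maximal ideal $\n$ of $S$, choose a faithfully flat local $S_\n$-algebra $S'_\n$ which is henselian with algebraically closed residue field. Put $S'=\prod S'_\n$. By Lemma~\ref{local} the affine scheme $Y$ has a point over $S'$. By Lemma~\ref{uniq} its two images over $S'\otimes_SS'$ coincide.

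For every $S$-module $M$ the map $M\to M\otimes_SS'$ is injective, as one sees by projecting to the factors. Taking $M=S$ and $M=S'/S$, we find that $S$ is the equalizer of $S'\rightrightarrows S'\otimes_SS'$. So the point lies in $Y(S)$. It is unique by Lemma~\ref{uniq}.
\end{proof}

\section{Proof of the main theorem.}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi\colon\Gamma\to\Gamma'$ be an isomorphism, and let $E'$ denote the elementary subgroup of $G'$. We check that the residual images of $E(R)$ under $\varphi$ are large.

There is a perfect subgroup $E_0\subseteq E(R)$ which is normally generated by a finite set and has trivial centralizer in $G(R)$. In case (I) take the image of $E(R_0)$, and use Theorem~\ref{fg} and the uniqueness given by Lemma~\ref{open}. In case (II) take $E(R)$, and use Lemma~\ref{uniq}.

Let $J$ be the smallest ideal of $R'$ with $\varphi(E_0)\subseteq G'(R',J)$. It is finitely generated. Commutators of elements of $G'(R',J)$ lie in $G'(R',J^2)$, so $J=J^2$. Hence $J=eR'$ for an idempotent $e$. If $e\ne1$, then $\varphi(E_0)$ centralizes the non-trivial subgroup $E'((1-e)R')$ of $\Gamma'$, which is impossible. So $J=R'$.

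Let $k$ be a residue field of $R'$ at a maximal ideal. We have shown that the image of $\varphi(E(R))$ in $G'(k)$ is non-trivial. It is normalized by $E'(k)$, the image of $E'(R')$. The normal subgroup $E'(k)$ of $G'(k)$ is simple (\cite{Tits}, and \cite{Stb} for finite $k$) and has trivial centralizer. So our image contains $E'(k)$. If $k$ is infinite, it is dense. If $k$ is finite, it is a perfect subgroup containing $E'(k)=[G'(k),G'(k)]$, and so equals $E'(k)$. In both cases it is large.

By Theorem~\ref{hom}, $\varphi=\Theta\circ f_*$ for a unique pair $(f,\Theta)$. Likewise $\varphi^{-1}=\Theta'\circ f'_*$. Uniqueness for the identity maps of $\Gamma$ and $\Gamma'$ gives $f'f=\mathrm{id}$ and $ff'=\mathrm{id}$.
\end{proof}

For simply connected groups a central factor appears, as it does for Chevalley groups.

\begin{corollary}
In Theorem~\ref{main}, let $G$ and $G'$ be simply connected instead of adjoint. Then every isomorphism $\Gamma\to\Gamma'$ has the form $g\mapsto\tau(g)\,\Theta f_*(g)$, where $f\colon R\to R'$ and $\Theta\colon G_f\to G'$ are isomorphisms and $\tau$ is a homomorphism from $\Gamma$ to the centre of $G'(R')$.
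\end{corollary}

\begin{proof}
The group $E(R)$ maps onto the adjoint elementary subgroup, which has trivial centralizer. So the centre of $\Gamma$ is the kernel of $\Gamma\to G^{\ad}(R)$, and similarly for $\Gamma'$. Apply Theorem~\ref{main} to the quotients by the centres, and lift $\Theta$ to the simply connected covers.
\end{proof}

\begin{corollary}
Let $R,R'$ be rings with connected spectra and without the residue field $\F_2$. Let $A,A'$ be Azumaya algebras over them whose localizations at all maximal ideals are matrix rings of size at least $3$. Then $A^*\cong A'^*$ if and only if the rings $A$ and $A'$ are isomorphic or anti-isomorphic. This applies, in particular, to the automorphism groups of all finitely generated projective modules of rank at least $3$.
\end{corollary}

\begin{proof}
The group $\mathrm{PGL}_1(A)$ satisfies (I). The subgroup $A^*/R^*$ of its points contains the elementary subgroup, since the latter comes from $\mathrm{SL}_1(A)$. So the centre of $A^*$ is $R^*$, and Theorem~\ref{main} applies to the quotients by the centres. Over a connected base, an isomorphism $\mathrm{PGL}_1(A)_f\cong\mathrm{PGL}_1(A')$ comes from an isomorphism or an anti-isomorphism of the algebras. The converse is clear.
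\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, if the groups $G(R)$ and $G'(R')$ are elementarily equivalent, then so are the rings $R$ and $R'$.
\end{corollary}

\begin{proof}
By the Keisler--Shelah theorem the two groups have isomorphic ultrapowers. These are the groups of points of $G$ and $G'$ over ultrapowers of $R$ and $R'$, where all our assumptions still hold. By Theorem~\ref{main} the ultrapowers of the rings are isomorphic.
\end{proof}

\end{document}
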